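\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate,esint,hyperref}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dist}{dist}
\newcommand{\e}{\varepsilon}
\newcommand{\bR}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fh}{\mathfrak h}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Sharp scale invariant Harnack estimates for elliptic equations\\ with large lower order coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the equation $-\dive(A\nabla u+bu)+c\nabla u+du=-\dive f+g$, with lower order coefficients of arbitrary size $M$ in scale invariant spaces. Sakellaris proved the maximum principle and the Moser and Harnack estimates, with constants depending only on Lorentz norms, when $b,d$ or $c,d$ are small. We replace smallness by a necessary and sufficient condition: a lower bound for the constant $\sigma$ in the energy estimate for nonnegative subsolutions. The three estimates then hold with the constant $(2+1/\sigma)^{CM}$, which is optimal in both parameters. With no condition on $\sigma$, we prove the reverse Moser estimate in the full range of exponents, including the weak type endpoint, with the optimal constant $e^{CM}$. We also find the exact size that is allowed for an $L^{n,\infty}$ part of the drift.
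\end{abstract}

\section{Introduction}

Let $\Omega\subseteq\bR^n$ be a domain, $n\geq3$. This article concerns scale invariant estimates for the equation $\cL u=-\dive f+g$, where
\[
\cL u=-\dive(A\nabla u+bu)+c\nabla u+du.
\]
The coefficients are real, and $A$ is bounded and measurable with $A\xi\cdot\xi\geq\lambda|\xi|^2$.

Our starting point is the work of Sakellaris \cite{Sak}. He assumes that $b,f\in L^{n,1}$, that $d,g\in L^{\frac n2,1}$, and that $c$ is the sum of a field in $L^{n,q}$, $q<\infty$, and a sufficiently small field in $L^{n,\infty}$. He proves the reverse Moser (or weak Harnack) estimate for a small exponent, with a constant that depends on the lower order coefficients only through their norms. He obtains such constants in the maximum principle, Moser's estimate and the Harnack inequality if, in addition, $b,d$ are small or $c,d$ are small, and he shows that some additional condition is needed. Here we identify that condition, and we find the optimal exponents and the optimal growth of the constants.

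To describe the results, write $c=c_1+c_2$, where $c_1\in L^{n,1}$ and, for some $\theta\in[0,1)$,
\begin{equation}\label{eq:form}
\int_\Omega|c_2|^2\phi^2\leq4\theta^2\lambda^2\int_\Omega|\nabla\phi|^2\quad\text{for all }\phi\in C_c^\infty(\Omega).
\end{equation}
This holds if $\|c_2\|_{n,\infty}\leq\theta\lambda(n-2)|B_1|^{1/n}$. Let $M=1+\|b\|_{n,1}+\|c_1\|_{n,1}+\|d\|_{\frac n2,1}$. A field $c_1\in L^{n,q}$ is covered as well, at the cost of an arbitrarily small increase of $\theta$; it contributes a multiple of $\|c_1\|_{n,q}^q$ to $M$ (Lemma~\ref{Drifts}). Below, $C$ depends only on $n,\lambda,\|A\|_\infty$ and $\theta$.

The first result needs no further hypothesis. By Theorem~\ref{Reverse}, nonnegative supersolutions in $B_{2r}$ satisfy
\begin{equation}\label{eq:I1}
r^{-n/p_\theta}\|u\|_{L^{p_\theta,\infty}(B_r)}\leq e^{CM}\Big(\inf_{B_r}u+\|f\|_{n,1}+\|g\|_{\frac n2,1}\Big),\qquad p_\theta=\frac{n}{(n-2)(1+\theta)}.
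\end{equation}
For $c\in L^{n,q}$ this gives every exponent below $\frac n{n-2}$, a range that is noted in \cite{Sak} to be out of reach of the method used there. The exponent $p_\theta$, the growth $e^{CM}$ and the condition $\theta<1$ are all optimal.

For upper bounds, let $\sigma=\sigma(\cL,\Omega)$ be the largest number such that
\begin{equation}\label{eq:sigma}
\sigma\|\nabla v\|_2\leq\|F\|_2\quad\text{whenever}\quad 0\leq v\in Y_0^{1,2}(\Omega),\quad F\in L^2(\Omega),\quad\cL v\leq-\dive F.
\end{equation}
If $\cL$ is coercive, then $\sigma$ is at least the coercivity constant, but we do not assume coercivity. When $\theta<\frac12$ and $\sigma>0$, Theorems~\ref{MaxPrinciple}, \ref{Moser} and \ref{Harnack} give the maximum principle, Moser's estimate and the Harnack inequality
\begin{equation}\label{eq:I2}
\sup_{B_r}u\leq\Big(2+\frac1\sigma\Big)^{CM}\Big(\inf_{B_r}u+\|f\|_{n,1}+\|g\|_{\frac n2,1}\Big),
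\end{equation}
with $b,c_1,d$ all allowed to be large. This constant is optimal up to the value of $C$ (Proposition~\ref{Nested}). In the two smallness regimes of \cite{Sak} we obtain the constant $e^{CM}$, in the exact range $\theta\leq\frac12$, which becomes $\theta<1$ for bounded solutions.

The condition on $\sigma$ is necessary. To see this we compare $\sigma$ with the distance from $\cL$ to an operator that violates the weak maximum principle,
\begin{equation}\label{eq:kappa}
\kappa(\cL,\Omega)=\inf\big\{\|W\|_{\frac n2,1}:\ W\geq0,\ \cL v\leq Wv\text{ for some }0\leq v\in Y_0^{1,2}(\Omega),\ v\not\equiv0\big\}.
\end{equation}
Theorem~\ref{Necessity} shows that, for fixed $M$ and $\theta<\frac12$, a uniform maximum principle, a lower bound for $\sigma$ and a lower bound for $\kappa$ are equivalent. It also shows that \emph{every} positive solution to $\cL u=0$ in $B_{2r}$ satisfies
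\begin{equation}\label{eq:I3}
\frac{1}{C_M\,\kappa(\cL,B_r)}\leq\frac{\sup_{B_r}u}{\inf_{B_r}u}\leq\Big(2+\frac1{\kappa(\cL,B_{2r})}\Big)^{C_M},
\end{equation}
where $C_M$ depends also on $M$.

We prove \eqref{eq:I1} and \eqref{eq:I2} for capacitary norms that are weaker than both the Lorentz norms and the Kato--Dini quantities. The necessity is proved for Lorentz coefficients. We do not treat local estimates at the boundary.

\subsection*{The techniques}

We parametrize the level sets of $u$ by a variable $R$ which controls their capacity, a device due to Maz'ya \cite[Chapter 2]{Maz}. The equation then becomes a differential inequality on $(0,\infty)$, and \eqref{eq:form} passes to it with no loss in the constant. For subsolutions, we cut $(0,\infty)$ into at most $CM$ intervals, each of which is either short or carries small coefficients. Across each of them, the level of $u$ increases by a factor that is at most a power of $2+1/\sigma$.

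As observed in \cite{Sak}, level set arguments do not combine easily with cutoffs. We deal with this by conjugating $\cL$ with a high power of a cutoff function. The new coefficients are singular, but on the relevant level sets they are dominated by a small power of $u$ or $1/u$. The local estimates therefore follow from the global ones. The necessity part uses the Cwikel--Lieb--Rozenblum bound to reduce a resolvent estimate to finite dimensions.

\subsection*{Past works}

For the classical theory we refer to \cite{Mos,GT}. Scale invariant estimates with critical drifts were shown by Nazarov and Ural'tseva \cite{NU}. Mourgoglou \cite{Mou} treats the full operator under sign conditions or Kato--Dini conditions, and points out that the latter are not comparable to $L^{n,1}$. For $b=d=0$, Hara proved Harnack estimates under \eqref{eq:form} with $\theta<\frac12$ \cite{H1}, and weak type estimates for equations with drifts \cite{H2}. The value $\theta=1$ is known to be critical in the $L^p$ theory of $-\Delta+c\nabla$, see \cite{KS}. Larger drifts can be allowed under conditions on $\dive c$ \cite{KV,MP}; we make no such assumption, and do not recover those results.

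Optimal Harnack constants for coefficients in subcritical Lebesgue spaces are due to Sirakov and Souplet \cite{SS}. The closest predecessor of \eqref{eq:I3} that we know of is the work of Frazier, Nazarov and Verbitsky \cite{FNV}. For symmetric kernels, and in particular for $-\Delta-V$ with $V\geq0$, they prove exponential bounds for Green's function under a spectral gap assumption, and they characterize when it is comparable to that of $-\Delta$.

\section{Preliminaries}

\subsection{Definitions}

The space $Y_0^{1,2}(\Omega)\subseteq L^{2^*}(\Omega)$, $2^*=\frac{2n}{n-2}$, is the completion of $C_c^\infty(\Omega)$ in the norm $\|\nabla\phi\|_2$. Suprema and infima are essential, and $\sup_{\partial\Omega}u^+$ is the infimum of the $s\geq0$ with $(u-s)^+\in Y_0^{1,2}(\Omega)$. We write $\|h\|_{p,q}$ for the norm of $\tau^{1/p}h^*(\tau)$ in $L^q(d\tau/\tau)$, where $h^*$ is the decreasing rearrangement.

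For measurable $E\subseteq\Omega$, let $\capa E$ be the infimum of $\|\nabla\phi\|_2^2$ over $\phi\in Y_0^{1,2}(\Omega)$ with $\phi\geq1$ a.e.\ on $E$. By the Sobolev inequality,
\begin{equation}\label{eq:iso}
|E|\leq C_n(\capa E)^{\frac n{n-2}}.
\end{equation}
Set $\nu_V(s)=\sup\{\int_E|V|:\capa E\leq s\}$, $N_V=\sup_{s>0}\nu_V(s)/s$, and
\[
[d]_1=\int_0^\infty\frac{\nu_d(s)}{s}\,\frac{ds}s,\qquad[b]_2=\int_0^\infty\Big(\frac{\nu_{|b|^2}(s)}s\Big)^{\frac12}\frac{ds}s.
\]
These are monotone norms, and they do not increase on passing to a subdomain. Like $\theta,\sigma$ and $\kappa$, they are invariant under the scaling of the equation. Our standing assumptions are that $c=c_1+c_2$, that \eqref{eq:form} holds with $\theta<1$, and that
\[
[b]_2+[c_1]_2+[d]_1\leq M,\qquad M\geq1,\qquad[f]_2+[g]_1<\infty.
\]
From Lemma~\ref{Reduction} on we divide the equation by $\lambda$, so that $\lambda=1$. Constants $C$ depend only on $n,\lambda,\|A\|_\infty,\theta$ unless we say otherwise, and they stay bounded as $\theta\to0$. If $\cL'$ has the same $A$ and $c_2$ as $\cL$, we set $\dist(\cL,\cL')=[b-b']_2+[c_1-c_1']_2+[d-d']_1$.

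Let
\[
\cB(u,\phi)=\int_\Omega A\nabla u\nabla\phi+ub\nabla\phi+\phi\,c\nabla u+du\phi.
\]
A function $u\in W^{1,2}_{\rm loc}(\Omega)$ is a subsolution to $\cL u\leq-\dive f+g$ if $\cB(u,\phi)\leq\int f\nabla\phi+g\phi$ for all $0\leq\phi\in C_c^\infty(\Omega)$. Supersolutions and solutions are defined accordingly.

We call $u\in W^{1,2}_{\rm loc}(\Omega)$ a \emph{subsolution above the level} $T\in\bR$ if $(u-T')^+\in Y_0^{1,2}(\Omega)$ for some $T'<T$, and $\cB(u,\phi)\leq0$ for all $0\leq\phi\in Y_0^{1,2}(\Omega)$ that vanish a.e.\ outside $\{u>T\}$. Supersolutions above a level are defined by the opposite inequality. On $\{u>T\}$ the function $1+|u|$ is at most a multiple of $(u-T')^+$, so $\cB(u,\cdot)$ is continuous on these test functions by Lemma~\ref{Norms}(i) below. In particular, if $\cL u\leq0$ and $(u-T')^+\in Y_0^{1,2}(\Omega)$, then $u$ is a subsolution above every $T>T'$: approximate $\phi$ by $\min\{\phi,\phi_k\}$, with $0\leq\phi_k\in C_c^\infty(\Omega)$.

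\subsection{Main lemmas}

\begin{lemma}\label{Norms}
Let $\phi\in Y_0^{1,2}(\Omega)$ with $\|\nabla\phi\|_2=1$.
\begin{enumerate}[(i)]
\item $\int|V|\phi^2\leq16N_V$. Also $N_d\leq[d]_1$, $N_{|b|^2}\leq[b]_2^2$, $N_{|c_2|^2}\leq4\theta^2\lambda^2$, and $[h_1h_2]_1\leq[h_1]_2N_{|h_2|^2}^{1/2}$.
\item If $\capa E\leq2^{-j}$, then $\int_E|V\phi|\leq2\sum_{i\geq j}2^{i/2}\nu_V(2^{-i})$.
\item $[b]_2\leq C_n\|b\|_{n,1}$ and $[d]_1\leq C_n\|d\|_{\frac n2,1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first estimate is Maz'ya's. Truncation gives $\capa\{|\phi|>2^{k+1}\}\leq4^{-k}\int_{\{2^k<|\phi|<2^{k+1}\}}|\nabla\phi|^2$; we multiply by $4^{k+2}N_V$ and sum over $k$. The rest of (i) follows from the monotonicity of $\nu$, \eqref{eq:form} and the Cauchy--Schwarz inequality.

Since $\capa\{|\phi|>s\}\leq s^{-2}$, we have $\int_E|V\phi|\leq\int_0^\infty\nu_V(\min\{2^{-j},s^{-2}\})\,ds$, which gives (ii).

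For (iii), \eqref{eq:iso} shows that $\nu_V(s)\leq\int_0^\tau V^*$ with $\tau=C_ns^{\frac n{n-2}}$. As $b^*$ is decreasing, we also have $\|b^*\|_{L^2(0,\tau)}\leq C\int_0^\tau\rho^{-1/2}b^*(\rho)\,d\rho$. Hence
\[
[b]_2\leq C_n\int_0^\infty\tau^{\frac1n-\frac32}\int_0^\tau\rho^{-\frac12}b^*(\rho)\,d\rho\,d\tau,\qquad[d]_1\leq C_n\int_0^\infty\tau^{\frac2n-2}\int_0^\tau d^*(\rho)\,d\rho\,d\tau,
\]
and Fubini's theorem completes the proof.
\end{proof}

The next lemma places the drifts of \cite{Sak} in our setting.

\begin{lemma}\label{Drifts}
If $\|c_2\|_{n,\infty}\leq\theta\lambda(n-2)|B_1|^{1/n}$, then \eqref{eq:form} holds. If $h\in L^{n,q}$, $1\leq q<\infty$, and $\e>0$, then $h=h'+h''$ with $\|h'\|_{n,1}\leq C_{n,q}\e^{1-q}\|h\|_{n,q}^q$ and $\|h''\|_{n,\infty}\leq C_n\e$.
\end{lemma}
\begin{proof}
The radial rearrangement of $|c_2|$ is at most $\theta\lambda(n-2)/|x|$. So the first claim follows from the Hardy--Littlewood, Hardy and P\'olya--Szeg\H o inequalities.

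Let $E_k=\{2^k<|h|\leq2^{k+1}\}$ and $a_k=2^k|E_k|^{1/n}$, so that $\sum a_k^q\leq C_{n,q}\|h\|_{n,q}^q$. Let $h'$ be the restriction of $h$ to the union of those $E_k$ with $a_k>\e$. Then $\|h'\|_{n,1}\leq2n\sum_{a_k>\e}a_k\leq2n\e^{1-q}\sum a_k^q$, and $|\{|h''|>s\}|\leq\sum_{2^{k+1}>s}\e^n2^{-kn}\leq C_n\e^ns^{-n}$.
\end{proof}

\begin{remark}
Let $\Omega\subseteq B_r$, and let $\vartheta_V(\rho)=\sup_x\int_{\Omega\cap B_\rho(x)}|V(y)||x-y|^{2-n}dy$ be the Kato modulus. It is well known that $\int|V|\psi^2\leq C_n\vartheta_V(\rho)\int(|\nabla\psi|^2+\rho^{-2}\psi^2)$. Apply this to $\psi=\min\{(2\phi-1)^+,1\}$, where $\phi$ is nearly extremal for a set of capacity at most $\rho^{n-2}$. By the Sobolev inequality we get $\nu_V(\rho^{n-2})\leq C_n\rho^{n-2}\vartheta_V(\rho)$. Since also $\nu_V\leq r^{n-2}\vartheta_V(r)$,
\[
[b]_2\leq C_n\int_0^{2r}\vartheta_{|b|^2}(\rho)^{\frac12}\frac{d\rho}\rho,\qquad[d]_1\leq C_n\int_0^{2r}\vartheta_d(\rho)\frac{d\rho}\rho.
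\]
Thus Kato--Dini coefficients, as in \cite{Mou}, are admissible too.
\end{remark}

For $j\in\mathbb Z$ we set $I_j=[2^j,2^{j+1})$ and
\[
\beta_j=\sum_{i\geq j}2^{-\frac{i-j}4}\Big(\big(2^i\nu_{|b|^2}(2^{-i})\big)^{\frac12}+2^i\nu_d(2^{-i})\Big).
\]
We define $\gamma_j$ in the same way with $c_1$ in place of $b$, and put $m_j=\beta_j+\gamma_j$. Then
\begin{equation}\label{eq:sums}
\sum_j\beta_j\leq C([b]_2+[d]_1),\qquad\sum_j\gamma_j\leq C([c_1]_2+[d]_1),\qquad\sum_jm_j\leq CM.
\end{equation}
All our estimates rest on the following reduction to one variable.

\begin{lemma}\label{Reduction}
Let $u$ be a subsolution or a supersolution above the level $T$, with $S=\sup u>T$. There exist a nondecreasing, locally absolutely continuous function $t$ on $[0,\infty)$, with $t(0)=T$ and $t(\infty)=S$, and functions $\fb,\fc,\fk\geq0$ on $(0,\infty)$, with the following properties.
\begin{enumerate}[(i)]
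\item $\capa\{u>t(R)\}\leq1/R$, and $\int_{R_1}^{R_2}(t')^2=\int_{\{t(R_1)<u<t(R_2)\}}A\nabla u\nabla u$. In particular $t'\in L^2(0,\infty)$.
\item The $L^2(2^j,\infty)$ norms of $\fb,\fc,\fk$ are at most $2^{-j/2}\beta_j$, $2^{-j/2}\gamma_j$ and $2^{-j/2}\cdot2\theta$, respectively. Also,
\begin{equation}\label{eq:k}
\exp\int_{R_1}^{R_2}\fk\leq e^2(R_2/R_1)^\theta\quad\text{for }0<R_1<R_2.
\end{equation}
\item For all $R_1<R_2$ outside a null set, a subsolution satisfies
\begin{align}
t'(R_1)&\leq(|t|\fb)(R_1)+\int_{R_1}^\infty(\fc+\fk)t',\label{eq:sub1}\\
t'(R_1)&\leq(|t|\fb)(R_1)+(t'+|t|\fb)(R_2)+\int_{R_1}^{R_2}(\fc+\fk)t',\label{eq:sub2}
\end{align}
and a supersolution satisfies
\begin{equation}\label{eq:super}
t'(R_2)\leq(|t|\fb)(R_2)+(t'+|t|\fb)(R_1)+\int_{R_1}^{R_2}(\fc+\fk)t'.
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
Recall that $\nabla u=0$ a.e.\ on the preimage of a null set \cite[Theorem 6.19]{LL}. So, if $G\in L^1(\{u>T\})$ vanishes where $\nabla u$ does, there is $\langle G\rangle\in L^1(T,\infty)$ such that $\int_{\{u>T\}}\psi(u)G=\int_T^\infty\psi\langle G\rangle$ for all bounded Borel $\psi$. Let $F=\langle A\nabla u\nabla u\rangle$. Define $\varrho_\e(\tau)=\int_T^\tau(F+\e)^{-1}$ for $\tau\geq T$ and $\varrho_\e(\tau)=0$ for $\tau<T$, and let $\varrho=\lim_{\e\downarrow0}\varrho_\e$. If $\zeta$ is bounded, nondecreasing and Lipschitz with $\zeta(0)=0$, then $\zeta(\varrho_\e(u))\in Y_0^{1,2}(\Omega)$ and
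\begin{equation}\label{eq:zeta}
\int|\nabla\zeta(\varrho_\e(u))|^2\leq\int_T^\infty\frac{\zeta'(\varrho_\e)^2F}{(F+\e)^2}\,d\tau\leq\int_0^\infty(\zeta')^2.
\end{equation}
Taking $\zeta(R)=\min\{R/\varrho_\e(\tau),1\}$ gives $\capa\{u>\tau\}\leq1/\varrho(\tau)$. By \eqref{eq:iso}, $\varrho$ is finite on $[T,S)$. It is therefore locally absolutely continuous there, with $\varrho'=1/F>0$ a.e. Its inverse $t:[0,R_\infty)\to[T,S)$ is locally absolutely continuous, with $t'=F\circ t$. If $R_\infty<\infty$, then $(S-T)^2\leq R_\infty\int F<\infty$, and we set $t=S$ on $[R_\infty,\infty)$. This proves (i).

Let $D(\tau)=\int_{\{u>\tau\}}d$, and define
\[
\fb=\langle|b||\nabla u|\rangle+|D|,\qquad\fc=\langle|c_1||\nabla u|\rangle+|D|,\qquad\fk=\langle|c_2||\nabla u|\rangle.
\]
We regard these as functions of $R$ through $\tau=t(R)$, and extend them by zero for $R\geq R_\infty$. For $h=b,c_1,c_2$, the Cauchy--Schwarz inequality gives $\langle|h||\nabla u|\rangle^2\leq F\langle|h|^2\chi_{\{\nabla u\neq0\}}\rangle$ a.e. Since $dR=d\tau/F$, for Borel $w\geq0$ we obtain
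\begin{equation}\label{eq:CS}
\int_0^\infty w(R)\langle|h||\nabla u|\rangle^2\,dR\leq\int_{\{T<u<S\}}w(\varrho(u))|h|^2.
\end{equation}
Together with (i) and $|D|\leq\nu_d(1/R)$, this gives the bounds for $\fb$ and $\fc$.

By \eqref{eq:form}, \eqref{eq:zeta}, \eqref{eq:CS} and monotone convergence, $\int\zeta^2\fk^2\leq4\theta^2\int(\zeta')^2$. The choice $\zeta=\min\{2^{-j}R,1\}$ gives the $L^2$ bound for $\fk$. Next take $\zeta=\min\{R/\sqrt{R_1},\sqrt R,\sqrt{R_2}\}$ and set $L=\ln(R_2/R_1)$. We get $\int_{R_1}^{R_2}R\,\fk^2\leq\theta^2(4+L)$. Hence $\int_{R_1}^{R_2}\fk\leq\theta\sqrt{L(4+L)}\leq\theta L+2$, which is \eqref{eq:k}.

Finally, let $\hat b=\langle b\nabla u\rangle+D$ and $\hat c=\langle c\nabla u\rangle+D$. For $\tau>T$ let $\psi_{\tau,\e}(s)=\min\{(s-\tau)^+/\e,1\}$. For $\psi=\psi_{\tau,\e}$, Fubini's theorem gives $\int_\Omega d\,u\psi(u)=\int_T^\infty(s\psi)'D\,ds$. Therefore, for a.e.\ $\tau$,
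\[
\cB(u,\psi_{\tau,\e}(u))=\int_T^\infty(F+s\hat b)\psi_{\tau,\e}'+\hat c\,\psi_{\tau,\e}\,ds\xrightarrow[\e\to0]{}\mathcal J:=F(\tau)+\tau\hat b(\tau)+\int_\tau^\infty\hat c.
\]
In the variable $R$ we have $\mathcal J=t'+t\hat b+\int_R^\infty\hat c\,t'$, with $\hat b=\hat c=\mathcal J=0$ for $R>R_\infty$. The functions $\psi_{\tau,\e}$ and $\psi_{\tau_1,\e}-\psi_{\tau_2,\e}$, $\tau_1<\tau_2$, are nonnegative. So, outside a null set, $\mathcal J$ is nonpositive and nondecreasing for a subsolution, and nonnegative and nonincreasing for a supersolution. Since $|\hat b|\leq\fb$ and $|\hat c|\leq\fc+\fk$, (iii) follows.
\end{proof}

We will often use the following consequences of (ii):
\begin{equation}\label{eq:dyadic}
\int_{I_j}\fb\leq\beta_j,\qquad\int_{I_j}\fc\leq\gamma_j,\qquad\int_{I_j}R(\fc+\fk)\fb\leq2(\gamma_j+2\theta)\beta_j.
\end{equation}

\section{Global estimates}

\subsection{The main estimates}

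We start with two bounds for supersolutions. The first one controls their small values.

\begin{prop}\label{Lower}
Let $T>0$ and $\inf u>0$. If $-u$ is a subsolution above the level $-T$, then $\inf u\geq e^{-CM}T$.
\end{prop}
\begin{proof}
We may assume $\inf u<T$. Apply Lemma~\ref{Reduction} to $-u$, so that $|t|=-t$ decreases from $T$ to $\inf u$. Set
\[
\fh=\fb+\fc,\qquad y=\frac{t'}{|t|}\in L^2(0,\infty),\qquad z(R)=\frac1{|t(R)|}\int_R^\infty(\fc+\fk)t'.
\]
We have to show that $\int_0^\infty y\leq CM$. By \eqref{eq:sub1}, $y\leq\fb+z$. Hence $-z'=(\fc+\fk-z)y\leq(\fh+\fk)y-y^2$. Since $z(\infty)=0$,
\begin{equation}\label{eq:Ric}
z(R)+\int_R^\infty y^2\leq\int_R^\infty(\fh+\fk)y.
\end{equation}
Thus $\|y\|_{L^2(2^j,\infty)}\leq2^{-j/2}(m_j+2)$, and
\begin{equation}\label{eq:crude}
\int_{I_j}y\leq m_j+2,\qquad z\leq2^{-j}(m_j+2)^2\ \text{ on }I_j.
\end{equation}

We need a better bound where the $m_j$ are small. Using $\fh y-y^2\leq\fh^2$ and $y\leq\fh+z$ in \eqref{eq:Ric}, we get
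\[
z(R)\leq Z(R):=\int_R^\infty(\fk z+q),\qquad q=\fh(\fh+\fk).
\]
Here $-Z'\leq\fk Z+q$ and $\int_{I_i}q\leq2^{-i}m_i(m_i+2)$. By \eqref{eq:crude}, $Z(R)=O(1/R)$. Since $\theta<1$, \eqref{eq:k} shows that $Z(\rho)\exp\int_R^\rho\fk\to0$ as $\rho\to\infty$. So Gr\"onwall's inequality gives $Z(R)\leq e^2\int_R^\infty(\rho/R)^\theta q(\rho)\,d\rho$. With $X_j=\sum_{i\geq j}2^{-(1-\theta)(i-j)/2}m_i$, it follows that
\[
\int_{I_j}y\leq m_j+C\sum_{i\geq j}2^{-(1-\theta)(i-j)}(m_i+m_i^2)\leq C(X_j+X_j^2).
\]
We use this if $X_j\leq1$, and \eqref{eq:crude} if $X_j>1$. In both cases $\int_{I_j}y\leq CX_j$, and $\sum X_j\leq CM$.
\end{proof}

The second bound controls the large values.

\begin{prop}\label{Distribution}
Let $u$ be a supersolution above the level $1$, with $\int_{\{1<u<2\}}A\nabla u\nabla u\leq E$, where $E>0$. Then $\capa\{u>s\}\leq E\,(e^{CM}/s)^{\frac1{1+\theta}}$ for all $s\geq2$.
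\end{prop}
\begin{proof}
We may assume $s<\sup u$. By Lemma~\ref{Reduction}(i) and the Cauchy--Schwarz inequality, $t\leq2$ on $[0,1/E]$. Choose $k$ with $2^{k+1}\leq1/E<2^{k+2}$. Since $\int_{I_k}(t'+t\fb)\leq1+2m_k$, there is $R_0\in I_k$, outside the exceptional null set, at which $t'+t\fb\leq P_0:=2^{-k}(1+2m_k)$. By \eqref{eq:super}, for a.e.\ $R>R_0$,
\[
t'\leq t\fb+P,\qquad P(R):=P_0+\int_{R_0}^R(\fc+\fk)t'.
\]
Let $a(R)=(1+m_j)/R$ on $I_j$, and $Z=\max\{P,at\}$. Almost everywhere in $I_j\cap(R_0,\infty)$,
\[
\frac{Z'}Z\leq(\fc+\fk)\Big(1+\frac\fb a\Big)\ \text{ where }Z=P,\qquad\frac{Z'}Z\leq-\frac1R+\fb+a=\fb+\frac{m_j}R\ \text{ where }Z=at.
\]
By \eqref{eq:dyadic}, the terms on the right other than $\fk$ have total integral at most $6m_j$ over $I_j$. At the point $2^j$, the function $Z$ jumps up by a factor of at most $1+m_j$. Also $R_0Z(R_0)\leq CM$. Hence, by \eqref{eq:sums} and \eqref{eq:k},
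\[
t(R)\leq RZ(R)\leq e^{CM}(R/R_0)^{1+\theta}\leq e^{CM}(4ER)^{1+\theta}\quad\text{for }R\geq R_0.
\]
We choose $R\geq R_0$ with $t(R)=s$ and use $\capa\{u>s\}\leq1/R$.
\end{proof}

In the next two lemmas $u$ is a subsolution above a level $T>0$, with $\sup u>T$. We write $t_j=t(2^j)$ and $t_{-\infty}=T$. The first lemma is a convexity estimate for three levels.

\begin{lemma}\label{Three}
Let $-\infty\leq k<j<l<\infty$, and set $\beta=\sum_{k\leq i<l}\beta_i$, $\gamma=\sum_{k\leq i<l}\gamma_i$. If
\begin{equation}\label{eq:small}
8e^{\beta+\gamma+2}\beta(\gamma+\theta)\leq1-\theta,
\end{equation}
then $t_j\leq Ce^{2\beta+\gamma}\big(t_k+2^{-(1-\theta)(l-j)}t_l\big)$.
\end{lemma}
\begin{proof}
By averaging, we find $R_1\in I_{l-1}$, outside the exceptional null set, such that $P_1=(t'+t\fb)(R_1)$ satisfies $R_1P_1\leq2(1+\beta)t_l$. By \eqref{eq:sub2}, $t'\leq t\fb+P$ a.e.\ on $(2^k,R_1)$, where $P(R)=P_1+\int_R^{R_1}(\fc+\fk)t'$. So $-P'\leq(\fc+\fk)P+qt$, with $q=(\fc+\fk)\fb$. Gr\"onwall's inequality and \eqref{eq:k} give
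\[
P(R)\leq e^{\gamma+2}\Big(\frac{R_1^\theta}{R^\theta}P_1+\int_R^{R_1}\frac{\rho^\theta}{R^\theta}\,qt\,d\rho\Big),\qquad t(R)\leq e^\beta\Big(t_k+\int_{2^k}^RP\Big).
\]
Set $w(R)=t_k+(R/R_1)^{1-\theta}R_1P_1$. We combine the two estimates and use Fubini's theorem to get
\[
t(R)\leq\frac{e^{\beta+\gamma+2}}{1-\theta}\Big(w(R)+\int_{2^k}^{R_1}\rho\,q(\rho)t(\rho)\min\{1,R/\rho\}^{1-\theta}\,d\rho\Big).
\]
Now $w(\rho)\min\{1,R/\rho\}^{1-\theta}\leq w(R)$, and $\int_{2^k}^{R_1}\rho q\leq4\beta(\gamma+\theta)$ by \eqref{eq:dyadic}. Let $X$ be the supremum of $t/w$ on $(2^k,R_1]$, which is finite. By \eqref{eq:small}, $X\leq e^{\beta+\gamma+2}/(1-\theta)+X/2$. Evaluating at $R=2^j$ completes the proof.
\end{proof}

The second lemma is the only place where $\sigma$ enters.

\begin{lemma}\label{Growth}
If $\sigma>0$, then $t_l\leq C(2+1/\sigma)(1+\beta_j)^2\,2^{(l-j)/2}\,t_j$ for all integers $j<l$.
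\end{lemma}
\begin{proof}
Set $\tau=t_j$. Let $\Phi\in C^{1,1}(\bR)$ vanish on $(-\infty,\tau]$ and satisfy $\Phi''=\tau^{-1}\chi_{(\tau,2\tau)}$. Then $G(s)=s\Phi'(s)-\Phi(s)$ takes values in $[0,2\tau]$. For $0\leq\phi\in C_c^\infty(\Omega)$,
\[
0\geq\cB(u,\Phi'(u)\phi)=\cB(\Phi(u),\phi)+\int\Phi''(u)\phi\,(A\nabla u\nabla u+ub\nabla u)+\int G(u)(b\nabla\phi+d\phi).
\]
Since $A\nabla u\nabla u+ub\nabla u\geq-u^2|b|^2/4$, we obtain
\[
\cB(\Phi(u),\phi)\leq\ell(\phi):=\int_{\{u>\tau\}}\tau|b|^2\phi-G(u)(b\nabla\phi+d\phi).
\]
As $\capa\{u>\tau\}\leq2^{-j}$, Lemma~\ref{Norms}(ii) shows that $\ell$ has norm at most $C\tau2^{-j/2}(\beta_j+\beta_j^2)$ on $Y_0^{1,2}(\Omega)$. By the Riesz representation theorem, $\ell=-\dive F$ with $\|F\|_2=\|\ell\|$. So \eqref{eq:sigma} gives
\[
\|\nabla(u-2\tau)^+\|_2\leq\|\nabla\Phi(u)\|_2\leq\|\ell\|/\sigma.
\]
Finally, $t_l\leq2\tau+C2^{l/2}\|\nabla(u-2\tau)^+\|_2$ by Lemma~\ref{Reduction}(i).
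\end{proof}

\subsection{The maximum principle}

Our upper bounds for a subsolution $u$ hold under either of the following conditions. The constant $C_0=C_0(n,\lambda,\theta)$ is fixed in the next proof.
\begin{itemize}
\item[(E)] $\theta<\frac12$ and $\sigma=\sigma(\cL,\Omega)>0$. In this case we set $K=2+1/\sigma$.
\item[(S)] $[d]_1+[b]_2([c_1]_2+\theta)\leq e^{-C_0M}$, and either $\theta\leq\frac12$ or $u$ is bounded above. In this case we set $K=2$.
\end{itemize}
By Lemmas~\ref{Norms} and \ref{Drifts}, (S) includes both smallness regimes of \cite{Sak}.

\begin{prop}\label{Upper}
Assume (E) or (S) for $\cL$. There exists $C$ such that, if $\dist(\cL,\cL')\leq K^{-CM}$ and $u$ is a subsolution for $\cL'$ above a level $T>0$, then $\sup u\leq K^{CM}T$.
\end{prop}
\begin{proof}
We may assume $\sup u>T$. Let $\beta_j,\gamma_j,m_j$ refer to $\cL'$. Since $t'\in L^2$, we have $t_l=o(2^{l/2})$. Hence, in all the cases considered,
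\begin{equation}\label{eq:decay}
2^{-(1-\theta)l}t_l\to0\quad\text{as }l\to\infty.
\end{equation}

Assume (S). By \eqref{eq:sums}, the left side of \eqref{eq:small} is at most $e^{CM}(e^{-C_0M}+\dist(\cL,\cL'))$ for all $k,l$. So \eqref{eq:small} holds if $C_0$ and the constant in the statement are large. We take $k=-\infty$ in Lemma~\ref{Three}, and let $l\to\infty$ and then $j\to\infty$. This gives $\sup u\leq e^{CM}T$.

Assume (E). By Lemma~\ref{Norms}(i), $\sigma(\cL',\Omega)\geq\sigma-16\dist(\cL,\cL')\geq1/(2K)$. Fix an absolute $\e_1\in(0,1)$ such that $\beta+\gamma\leq\e_1$ implies \eqref{eq:small}. By \eqref{eq:sums}, we can split $\mathbb Z$ into at most $CM$ blocks $\{k\leq i<l\}$, each of which is a singleton or has $\sum m_i\leq\e_1$. We estimate $t_l/t_k$ on each block.

For a singleton, Lemma~\ref{Growth} gives $t_{k+1}\leq CKe^{2m_k}t_k$. For the block with $l=\infty$, Lemma~\ref{Three} and \eqref{eq:decay} give $\sup u\leq Ct_k$. For any other block, if $N\geq1$ and $j=l-N>k$, the two lemmas give
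\[
t_j\leq Ct_k+C2^{-(1-\theta)N}t_l\leq Ct_k+C_1K2^{-(\frac12-\theta)N}t_j.
\]
Let $N\geq1$ be the least integer with $C_1K2^{-(\frac12-\theta)N}\leq\frac12$, so that $2^N\leq K^C$. Then $t_j\leq2Ct_k$, and Lemma~\ref{Growth} gives $t_l\leq K^Ct_k$. If $l-k\leq N$, the same bound follows directly from Lemma~\ref{Growth}. Multiplying over the blocks completes the proof.
\end{proof}

\begin{thm}\label{MaxPrinciple}
Let $u$ be a subsolution to $\cL u\leq-\dive f+g$ in $\Omega$, and assume (E) or (S). Then
\[
\sup_\Omega u\leq K^{CM}\Big(\sup_{\partial\Omega}u^++[f]_2+[g]_1\Big).
\]
\end{thm}
\begin{proof}
Let $T>\sup_{\partial\Omega}u^+$. Then $u$ is a subsolution above the level $T$ for the operator $\cL_T$ in which $b,d$ are replaced by
\begin{equation}\label{eq:absorb}
b-u^{-1}f\chi_{\{u>T\}},\qquad d-u^{-1}g\chi_{\{u>T\}}.
\end{equation}
Since $\dist(\cL,\cL_T)\leq([f]_2+[g]_1)/T$, Proposition~\ref{Upper} applies once $T\geq K^{CM}([f]_2+[g]_1)$.
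\end{proof}

\section{Local boundedness}

The following lemma transfers the global estimates to balls. Let $\eta(x)=\min\{1,(3-2|x|)^+\}$.

\begin{lemma}\label{Cutoff}
Let $\Omega=B_2$, $u\in W^{1,2}_{\rm loc}(B_2)$, $T>0$, $0<p\leq2n$ and $\alpha=2n/p$. Below, $C$ depends also on $p$.
\begin{enumerate}[(i)]
\item Suppose that $\cB(u,\phi)\leq0$ for all compactly supported $0\leq\phi\in W^{1,2}(B_2)$ that vanish outside $\{u>T\}$, and that $\|u^+\|_{L^p(B_{3/2})}\leq\e^\alpha T$ with $\e\leq1$. Then $\eta^\alpha u$ is a subsolution above the level $T$ for an operator $\cL'$ with $\dist(\cL,\cL')\leq CM\e$. The same holds for supersolutions.
\item Suppose that $\cL u\geq0$, $\inf u>0$ and $\|1/u\|_{L^p(B_{3/2})}\leq1/T$. Then, in $B_{3/2}$, $-\eta^{-\alpha}u$ is a subsolution above the level $-T$ for an operator $\cL'$ with $\dist(\cL,\cL')\leq CM$.
\end{enumerate}
\end{lemma}
\begin{proof}
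In (i), set $\varphi=-\alpha\ln\eta$, $\tilde u=\eta^\alpha u$ and $E=\{\tilde u>T\}$. Then $\tilde u\in Y_0^{1,2}(B_2)$, and $\eta^{-2n}\leq(u/T)^p$ on $E$. In (ii), set $\e=1$, $\varphi=\alpha\ln\eta$, $\tilde u=\eta^{-\alpha}u$ and $E=\{\tilde u<T\}$. Then the sublevel sets of $\tilde u$ are relatively compact in $B_{3/2}$, and $\eta^{-2n}\leq(T/u)^p$ on $E$. In both cases $h=\chi_E\nabla\varphi$ satisfies
\begin{equation}\label{eq:h}
[h]_2\leq C\|h\|_{n,1}\leq C\|h\|_{2n}\leq C\e.
\end{equation}
If $\phi\geq0$ is in $Y_0^{1,2}$ and vanishes outside $E$, then $e^{-\varphi}\phi$ is an admissible test function for $u=e^\varphi\tilde u$. The product rule gives $\cB(u,e^{-\varphi}\phi)=\cB'(\tilde u,\phi)$, where $\cB'$ has the coefficients
\[
b'=b+Ah,\qquad c_1'=c_1-A^Th,\qquad d'=d+(c-b)\cdot h-Ah\cdot h.
\]
The bound on $\dist(\cL,\cL')$ follows from \eqref{eq:h} and Lemma~\ref{Norms}(i).
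\end{proof}

\begin{thm}\label{Moser}
Let $u$ be a subsolution to $\cL u\leq-\dive f+g$ in $\Omega=B_{2r}$, and assume (E) or (S). For every $p>0$, with $C$ depending also on $p$,
\[
\sup_{B_r}u\leq K^{CM}\bigg(\Big(\fint_{B_{3r/2}}|u^+|^p\Big)^{\frac1p}+[f]_2+[g]_1\bigg).
\]
\end{thm}
\begin{proof}
By scaling and H\"older's inequality, we may assume $r=1$ and $p\leq2n$. Let $\e\in(0,1)$, and take any
\[
T>\e^{-\alpha}\big(\|u^+\|_{L^p(B_{3/2})}+[f]_2+[g]_1\big),\qquad\alpha=2n/p.
\]
The operator $\cL_T$ from \eqref{eq:absorb} has $\dist(\cL,\cL_T)\leq\e$, and Lemma~\ref{Cutoff}(i) applies to it. So $\eta^\alpha u$ is a subsolution above the level $T$ for some $\cL'$ with $\dist(\cL,\cL')\leq CM\e$. For $\e=K^{-C_1M}$ with $C_1$ large, Proposition~\ref{Upper} gives $\sup_{B_1}u\leq K^{CM}T$.
\end{proof}

\section{The reverse Moser estimate and the Harnack inequality}

\subsection{The lower bound}

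We pass from negative to positive exponents with Moser's test function \cite{Mos}. The John--Nirenberg inequality would give an exponent of size $1/M$, which is too small for our constants, so we argue directly.

\begin{lemma}\label{Log}
Let $\cL u\geq0$ in $B_2$, with $\inf u>0$. Then $\|\nabla\ln u\|_{L^2(B_{7/4})}\leq CM$. Moreover, for some $a\in(0,1)$ that depends only on $n,\lambda,\|A\|_\infty$,
\[
\|u\|_{L^a(B_{3/2})}\|1/u\|_{L^a(B_{3/2})}\leq e^{CM}.
\]
\end{lemma}
\begin{proof}
Let $w=\ln u$ and $\zeta\in C_c^\infty(B_2)$. Testing with $\zeta^2/u$ gives
\[
0\leq\int(A\nabla w+b)(2\zeta\nabla\zeta-\zeta^2\nabla w)+\zeta^2c\nabla w+d\zeta^2.
\]
By Young's inequality and \eqref{eq:form},
\begin{equation}\label{eq:log}
\int\zeta^2|\nabla w|^2\leq C\int|\nabla\zeta|^2+C\int(|b|^2+|c_1|^2+|d|)\zeta^2.
\end{equation}
The first claim now follows from Lemma~\ref{Norms}(i).

For $x\in B_{3/2}$ and $j\geq4$, let $w_j(x)$ be the mean of $w$ over $B_{2^{-j}}(x)$. The double of this ball has capacity at most $s_j=C_n2^{-j(n-2)}$. So \eqref{eq:log} and the Poincar\'e inequality give $|w_{j+1}-w_j|\leq C(1+\mu_j)$, where
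\[
\mu_j=\Big(\frac{\nu_{|b|^2}(s_j)}{s_j}\Big)^{\frac12}+\Big(\frac{\nu_{|c_1|^2}(s_j)}{s_j}\Big)^{\frac12}+\frac{\nu_d(s_j)}{s_j},\qquad\sum_j\mu_j\leq CM.
\]
If $\bar w$ is the mean of $w$ over $B_{7/4}$, then $|w_4-\bar w|\leq CM$, and hence $|w_j-\bar w|\leq C(j+M)$. On the other hand, $\|w-w_j\|_{L^2(B_{3/2})}\leq2^{-j}\|\nabla w\|_{L^2(B_{7/4})}\leq C2^{-j}M$. By Chebyshev's inequality, for some $C_1\geq1$,
\[
|\{x\in B_{3/2}:|w-\bar w|>C_1(j+M)\}|\leq C4^{-j}\quad\text{for all }j\geq4.
\]
With $a=(\ln2)/C_1$ we obtain $\int_{B_{3/2}}e^{a|w-\bar w|}\leq C2^M$, which proves the second claim.
\end{proof}

\begin{thm}\label{Reverse}
Let $\theta<1$, and let $u\geq0$ be a supersolution to $\cL u\geq-\dive f+g$ in $\Omega=B_{2r}$. Then, with $p_\theta=\frac n{(n-2)(1+\theta)}$,
\[
\sup_{s>0}\,s\Big(\frac{|\{u>s\}\cap B_r|}{|B_r|}\Big)^{1/p_\theta}\leq e^{CM}\Big(\inf_{B_r}u+[f]_2+[g]_1\Big).
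\]
\end{thm}
\begin{proof}
We may assume $r=1$. Let $k>[f]_2+[g]_1$ and $v=u+k$. As in \cite{Sak}, $v$ is a supersolution to the homogeneous equation in which $b,d$ are replaced by $(bu-f)/v$ and $(du-g)/v$. This increases $M$ by at most $1$.

We apply Lemma~\ref{Cutoff}(ii) with $p=a$ and $1/T=\|1/v\|_{L^a(B_{3/2})}$, and then Proposition~\ref{Lower}. This gives $\inf_{B_1}v\geq e^{-CM}T$. By Lemma~\ref{Log},
\begin{equation}\label{eq:smallexp}
T_1:=\|v\|_{L^a(B_{3/2})}\leq e^{CM}\inf_{B_1}v.
\end{equation}

Next, by Lemma~\ref{Cutoff}(i) with $\e=1$, the function $\tilde v=\eta^\alpha v/T_1$ is a supersolution above the level $1$, for coefficients of size at most $CM$. On $\{1<\tilde v<2\}$ we have $|\nabla\tilde v|\leq2|\nabla\ln v|+2|h|$, with $h$ as in \eqref{eq:h}. So Proposition~\ref{Distribution} applies with $E=CM^2$, and by \eqref{eq:iso},
\[
|\{v>sT_1\}\cap B_1|\leq(e^{CM}/s)^{p_\theta}\quad\text{for }s\geq2.
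\]
For $s<2$ this estimate is trivial. We combine it with \eqref{eq:smallexp} and let $k\downarrow[f]_2+[g]_1$.
\end{proof}

\begin{remark}\label{Lnq}
Let $c\in L^{n,q}$ with $1\leq q<\infty$, and let $p<\frac n{n-2}$. By Lemma~\ref{Drifts} we can split $c$ so that $p_\theta>p$. Hence, with $C$ depending also on $p$ and $q$,
\[
\Big(\fint_{B_r}u^p\Big)^{\frac1p}\leq\exp\Big(C\big(1+\|b\|_{n,1}+\|c\|_{n,q}^q+\|d\|_{\frac n2,1}\big)\Big)\Big(\inf_{B_r}u+\|f\|_{n,1}+\|g\|_{\frac n2,1}\Big).
\]
\end{remark}

\subsection{The Harnack inequality}

\begin{thm}\label{Harnack}
Let $u\geq0$ solve $\cL u=-\dive f+g$ in $\Omega=B_{2r}$, and assume (E) or (S). Then
\[
\sup_{B_r}u\leq K^{CM}\Big(\inf_{B_r}u+[f]_2+[g]_1\Big).
\]
\end{thm}
\begin{proof}
Apply Theorem~\ref{Moser} with $p=a$, and then \eqref{eq:smallexp}.
\end{proof}

\section{Optimality of the assumptions}

\subsection{Necessity of the energy condition}

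In this subsection $\theta<\frac12$ and $\|b\|_{n,1}+\|c_1\|_{n,1}+\|d\|_{\frac n2,1}\leq M$. Constants $C_M$ depend on $n,\lambda,\|A\|_\infty,\theta$ and $M$, but not on $\Omega$.

We use the Cwikel--Lieb--Rozenblum bound \cite[Theorem XIII.12]{RS} in the following equivalent form. If $0\leq V\in L^{n/2}(\Omega)$ and $\delta>0$, then $\int V|v|^2\leq\delta\int|\nabla v|^2$ on a closed subspace of $Y_0^{1,2}(\Omega)$ of codimension at most $C_n\int(V/\delta)^{n/2}$.

\begin{thm}\label{Necessity}
Let $\sigma$ and $\kappa$ be as in \eqref{eq:sigma} and \eqref{eq:kappa}.
\begin{enumerate}[(i)]
\item $\sigma\leq C_n\kappa$ and $1/\sigma\leq(2+1/\kappa)^{C_M}$.
\item If $\sup_\Omega u\leq H\|g\|_{\frac n2,1}$ whenever $u\in Y_0^{1,2}(\Omega)$ and $\cL u\leq g$, then $\kappa\geq1/H$.
\item If $\Omega$ is bounded, and some $h\in W^{1,2}(\Omega)$ satisfies $\cL h\geq0$ and $1\leq h\leq H$, then $\kappa\geq1/(C_MH)$.
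\end{enumerate}
\end{thm}
\begin{proof}
By \eqref{eq:form} and Young's inequality, for $V=C(|b|^2+|c_1|^2+|d|)$ we have
\begin{equation}\label{eq:coercive}
\cB(v,v)+\int Vv^2\geq\big(\tfrac12-\theta\big)\|\nabla v\|_2^2\quad\text{on }Y_0^{1,2}(\Omega),\qquad\|V\|_{\frac n2,1}\leq C_M.
\end{equation}
So $\cL+V$ has a bounded inverse $\mathcal G$, from the dual of $Y_0^{1,2}(\Omega)$ to $Y_0^{1,2}(\Omega)$. Testing with negative parts shows that $\mathcal G$ preserves positivity.

(i) The first inequality follows from the H\"older and Sobolev inequalities. For the second, let $\kappa>0$, and consider $\cT v=\mathcal G(Vv)$ on the complexification of $Y_0^{1,2}(\Omega)$. We have $\|\nabla\cT v\|_2^2\leq C_M\int V|v|^2$. By the Cwikel--Lieb--Rozenblum bound, $\cT$ is compact, and $\cT=\cT_0+\cT_1$, where $\|\cT_0\|\leq\frac18$ and $\cT_1$ has norm and rank at most $C_M$.

Suppose that $w=z\cT w$ with $w\neq0$. Then $v=\cT|w|$ satisfies $|w|\leq|z|v$, so $\cL v\leq(|z|-1)^+Vv$. By \eqref{eq:kappa}, $|z|\geq1+\e$, where $\e=\min\{1,\kappa/C_M\}$. In particular, $(I-\cT)^{-1}=\sum_k\cT^k$ exists and preserves positivity.

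To bound its norm, for $|z|\leq4$ write
\[
I-z\cT=(I-z\cT_0)(I-Q(z)),\qquad Q(z)=z(I-z\cT_0)^{-1}\cT_1.
\]
The function $D(z)=\det(I-Q(z))$ is holomorphic, with $D(0)=1$ and $|D|\leq C_M$. By Jensen's formula it has at most $C_M$ zeros $z_k$ in $|z|\leq2$, and we saw that $|z_k|\geq1+\e$. The quotient $D_0=D/\prod(1-z/z_k)$ has no zeros in $|z|\leq2$, equals $1$ at $0$, and satisfies $|D_0|\leq C_M$ by the maximum modulus principle. Harnack's inequality for the harmonic function $\ln(C_M/|D_0|)$ gives $|D_0(1)|\geq1/C_M$, with a larger $C_M$. Hence $|D(1)|\geq(\e/2)^{C_M}$. Since $Q(1)$ has norm and rank at most $C_M$, Cramer's rule gives
\[
\|(I-\cT)^{-1}\|\leq C_M/|D(1)|\leq(2+1/\kappa)^{C_M}.
\]
Now let $v,F$ be as in \eqref{eq:sigma}. Then $v\leq\cT v+\mathcal G(-\dive F)$, so $0\leq v\leq(I-\cT)^{-1}\mathcal G(-\dive F)$. Therefore $\|v\|_{2^*}\leq(2+1/\kappa)^{C_M}\|F\|_2$. Testing with $v$ and using \eqref{eq:coercive} gives the same type of bound for $\|\nabla v\|_2$.

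(ii) Let $v,W$ be as in \eqref{eq:kappa}. The Lorentz norms of the restrictions of $b,c_1,d-W$ to $\{v>T\}$ tend to $0$ as $T\to\infty$. For large $T$, Proposition~\ref{Upper} applies to these restrictions under (S), so $v$ is bounded. Taking $g=Wv$ gives $\sup v\leq H\|W\|_{\frac n2,1}\sup v$.

(iii) Let $h_0=h-\mathcal G(Vh)$. Then $(\cL+V)h_0\geq0$ and $(1-h_0)^+\in Y_0^{1,2}(\Omega)$. Testing with $h_0^-$ shows that $h_0\geq0$. For $\e>0$, the function $h_0+\e$ is a supersolution for the operator obtained from $\cL+V$ by multiplying $b$ and $d+V$ by $h_0/(h_0+\e)$. Proposition~\ref{Lower} with $T=\frac12$ gives, as $\e\to0$, that $h_0\geq1/C_M$.

Let $v,W$ be as in \eqref{eq:kappa}. As in (ii), $v$ is bounded, and we normalize it so that $\sup v/h=1$. Theorem~\ref{MaxPrinciple} for the coercive operator $\cL+V$ gives $\mathcal G(Wv)\leq C_MH\|W\|_{\frac n2,1}$. Thus
\[
v\leq\mathcal G(Vh)+\mathcal G(Wv)\leq h-C_M^{-1}+C_MH\|W\|_{\frac n2,1}.
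\]
Since $h$ is bounded and $\sup v/h=1$, this forces $C_M^2H\|W\|_{\frac n2,1}\geq1$.
\end{proof}

Parts (i) and (ii), together with Theorem~\ref{MaxPrinciple}, give the equivalence stated in the introduction. Estimate \eqref{eq:I3} follows from (iii) with $h=u/\inf_{B_r}u$, and from (i) and Theorem~\ref{Harnack}.

\subsection{Exponents, thresholds and constants}

From now on $A=I$ and $\rho=|x|$, and the examples are in $B_2$ unless we say otherwise. The field $c_2=kx/\rho^2$ satisfies \eqref{eq:form}, and the bound in Lemma~\ref{Drifts}, with $\theta=|k|/(n-2)$. On radial functions, $-\Delta u+c_2\nabla u=-u''-(n-1-k)u'/\rho$.

\begin{remark}[The exponent]
For $k=-\theta(n-2)$, the truncations $\min\{\rho^{-n/p_\theta},N\}$ are supersolutions. Letting $N\to\infty$, we see that $L^{p_\theta,\infty}$ cannot be replaced in \eqref{eq:I1} by $L^{p_\theta,s}$ for any $s<\infty$.

In Remark~\ref{Lnq}, the weak type endpoint fails when $q>1$. Indeed, $u=\int_\rho^2s^{1-n}\ln(4/s)\,ds$ is not in $L^{\frac n{n-2},\infty}(B_1)$, while its truncations are supersolutions for $c=-x/(\rho^2\ln(4/\rho))\in L^{n,q}$.
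\end{remark}

\begin{remark}[The thresholds for $\theta$]
For $\theta\in(\frac12,1)$ and $k=\theta(n-2)$, the function $\rho^{-(1-\theta)(n-2)}$ is an unbounded $W^{1,2}$ solution. So the restriction $\theta\leq\frac12$ in (S) is needed.

For $\theta=1$, take $k=n-2$. Let $u=N+\rho^2/(2\e^2)$ for $\rho\leq\e$, and $u=N+\frac12+\ln(\rho/\e)$ for $\rho>\e$. Then $u$ is a bounded solution with $d=2\e^{-2}u^{-1}\chi_{B_\e}$, and $\|d\|_{\frac n2,1}\leq C/N$. Letting $\e\to0$ shows that the Harnack inequality, and the reverse Moser estimate for any exponent, fail at $\theta=1$.
\end{remark}

\begin{remark}[The constant $e^{CM}$]
Let $\e$ be small. The function $u=(\e^2+\rho^2)^{1/2}$ is a solution both for $b=-\nabla u/u$ alone and for $d=\Delta u/u\geq0$ alone. The norms $\|b\|_{n,1}$ and $\|d\|_{\frac n2,1}$ are at most $C\ln(1/\e)$, while $\inf u=\e$.

Similarly, $u=\max\{\rho,\e\}^{-2n/p}$ is a supersolution for $c=(n-2-2n/p)x\rho^{-2}\chi_{\{\rho>\e\}}$. Here $\|c\|_{n,q}^q\leq C\ln(1/\e)$, $\inf_{B_1}u=1$ and $\fint_{B_1}u^p\geq\e^{-n}$. So each of the three norms in Remark~\ref{Lnq} appears with the correct power.
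\end{remark}

The next two examples are built from the function in \cite[Proposition 6.3]{Sak}: let $U=\frac n2-\frac{n-2}2\rho^2$ for $\rho\leq1$, and $U=\rho^{2-n}$ for $\rho>1$. Then $-\Delta U=n(n-2)\chi_{B_1}$, and $1\leq U\leq\frac n2$ in $B_1$.

\begin{remark}[The smallness in (S)]
Let $u=U(x/\delta)$ and $c=nx\rho^{-2}\chi_{\{\e\delta<\rho<\delta\}}$. Then
\[
-\Delta u+c\nabla u=g:=n(n-2)\delta^{-2}\chi_{B_{\e\delta}},\qquad\|g\|_{\frac n2,1}=C\e^2,\qquad\|c\|_{n,q}^q\leq C\ln(1/\e),
\]
and $\inf_{B_1}u=\delta^{n-2}$. For $\delta=\e$, we see that the constant in the inhomogeneous Harnack inequality must grow exponentially in $\|c\|_{n,q}^q$. If instead we set $d=-g/u$ and let $\delta\to0$, we see that the smallness required in (S) must be exponential in $M$.
\end{remark}

Finally, we show that the constant in \eqref{eq:I2} has the correct joint dependence on $\sigma$ and $M$.

\begin{prop}\label{Nested}
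For every $\delta\in(0,1)$ and $N\in\mathbb N$, there are $d$ and a positive solution to $-\Delta u+du=0$ in $B_2$ such that
\[
\|d\|_{\frac n2,1}\leq C_nN,\qquad\sigma(-\Delta+d,B_2)\geq\frac\delta{2n},\qquad\sup_{B_1}u\geq\frac12\delta^{-N}\inf_{B_1}u.
\]
\end{prop}
\begin{proof}
For small $s>0$, let $U_i(x)=U(x/s^i)$, and set
\[
u=1+\sum_{i=1}^N\delta^{-i}U_i,\qquad d=\frac{\Delta u}u,\qquad P_i=-\frac{\Delta U_i}{U_i}\leq n(n-2)s^{-2i}\chi_{B_{s^i}}.
\]
Then $u(0)\geq\delta^{-N}$, and $\inf_{B_1}u\leq2$ if $s$ is small. On $B_{s^i}$ we have $u\geq\delta^{-i}(U_i+\delta)\geq\delta^{-i}(1+2\delta/n)U_i$. So $|d|\leq(1+2\delta/n)^{-1}\sum P_i$, which gives the bound for $\|d\|_{\frac n2,1}$.

Since $U_i>0$ solves $-\Delta U_i=P_iU_i$, we have $\int P_i\phi^2\leq\int|\nabla\phi|^2$. Let $\e\in(0,1)$. If $s$ is small enough, there are Lipschitz functions $\zeta_1,\dots,\zeta_N$ with
\[
\sum\zeta_i^2=1,\qquad\zeta_i=1\ \text{ on }\{\e s^i\leq\rho\leq s^i\},\qquad\sum|\nabla\zeta_i|^2\leq\e^2\rho^{-2}.
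\]
Between consecutive annuli, one takes the sine and the cosine of a truncated translate of $\e\ln\rho$. We also have $\sum P_i\chi_{B_{\e s^i}}\leq C\e^2\rho^{-2}$. By Hardy's inequality,
\[
\sum_i\int P_i\phi^2\leq\sum_i\int|\nabla(\zeta_i\phi)|^2+C\e^2\int\frac{\phi^2}{\rho^2}\leq(1+C\e^2)\int|\nabla\phi|^2.
\]
Choosing $C\e^2\leq\delta/n$, we get $\int|d|\phi^2\leq(1-\frac\delta{2n})\int|\nabla\phi|^2$. So $-\Delta+d$ is coercive with constant $\frac\delta{2n}$.
\end{proof}

\begin{remark}
In Theorem~\ref{MaxPrinciple}, one cannot replace $\sigma$ by $\kappa$ and keep the exponent $CM$. Let $\psi$ be the first Dirichlet eigenfunction of the unit ball $B'\subseteq\bR^{n-1}$, with maximum $1$ and eigenvalue $\mu^2$. Let $a=\mu+1$, $\Omega=(0,L)\times B'$ with $L\geq1$, and
\[
\cL=e^{ax_1}(-\Delta)e^{-ax_1}=-\Delta+2a\partial_1-a^2.
\]
Then $\kappa(\cL,\Omega)=\kappa(-\Delta,\Omega)\geq1/C_n$ and $M\leq C_nL^{2/n}$. However, the solution $e^{ax_1}\psi(x')\sinh(\mu(L-x_1))/\sinh(\mu L)$ is at most $1$ on $\partial\Omega$, and its supremum is at least $\frac12e^{L/2}$. We do not know whether this replacement is possible in Theorem~\ref{Harnack}.
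\end{remark}

\end{document}
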